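\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
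\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\house}[1]{\overline{|#1|}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\irr}{irr}

\title{Small abelian integers and values of theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Cassels and Loxton, a cyclotomic integer all of whose conjugates are small is a short sum of roots of unity. We find what replaces this statement in abelian extensions of an arbitrary number field $K$. For every $B$ there is a finite set of primes with the following property: each algebraic integer in $\Kab$ that has house at most $B$ and is unramified at these primes is a sum of at most $B^2$ terms, each a root of unity times the value at a torsion point of one of finitely many theta functions. The theta functions live on an abelian variety with complex multiplication whose reflex field lies in $K$. In particular, when $K$ has no CM subfield, all of these integers are cyclotomic over one fixed number field.
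\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General setup}

Let $\Qbar$ be the field of algebraic numbers in $\CC$ and let $K\subset\Qbar$ be a number field. The \emph{house} $\house{\alpha}$ of an algebraic integer $\alpha$ is the largest absolute value of its conjugates. Cyclotomic integers of bounded house are well understood. Cassels \cite{Ca} listed those with $\house{\alpha}^2<5.01$ up to finitely many classes of exceptions, which were determined in \cite{B+}. A classification for an arbitrary bound is given in \cite{BDKM}. It rests on the following theorem \cite{Lo}, \cite[Theorem L]{DZ}.

\begin{theorem}[Loxton, Dvornicich--Zannier]\label{T:loxton}
For every $B$ there are a finite set $E\subset K$ and an integer $n$ such that every algebraic integer in $K(\mu_\infty)$ of house at most $B$ is a sum of at most $n$ terms $c\zeta$, with $c\in E$ and $\zeta$ a root of unity.
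\end{theorem}

For $K=\QQ$ this describes the small integers of the maximal abelian extension. The purpose of this paper is to describe the small integers of $\Kab$ for general $K$. The proofs of Cassels and Loxton expand $\alpha$ in powers of a root of unity, and nothing similar is available here: to find such generators is Hilbert's twelfth problem. We work in the opposite direction, and recover the classical special values from the bound on the house.

\subsection{The main theorem}

\begin{definition}
Let $A=V/\Lambda$ be a complex abelian variety, possibly zero. A \emph{theta function} on $A$ is a holomorphic function $\vartheta$ on $V$ such that
\[
\vartheta(u+b)=\psi(b)\,e^{\pi\cH(u+b/2,\,b)}\,\vartheta(u)\qquad(b\in\Lambda)
\]
for a Hermitian form $\cH$ and roots of unity $\psi(b)$. Put
\[
\vartheta^*(u)=e^{-\frac{\pi}{2}\cH(u,u)}\vartheta(u).
\]
Then $|\vartheta^*|$ is $\Lambda$-periodic, hence bounded. Adapting the terminology of Shimura \cite{Sh}, we call $\vartheta$ \emph{arithmetic} if $\vartheta^*(\QQ\Lambda)\subset\Qbar$.

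A \emph{theta system over $K$} consists of an abelian variety $A$ with complex multiplication whose reflex field is contained in $K$, and a finite set of arithmetic theta functions on $A$. (The reflex field is the field of definition of the kernel of $\Lambda\otimes\CC\to V$. It is a CM field unless $A=0$.) The system \emph{represents $\alpha$ with $t$ terms} if
\[
\alpha=\zeta_1\vartheta_1^*(u)+\dots+\zeta_t\vartheta_t^*(u)
\]
for some $\vartheta_i$ in the system, some roots of unity $\zeta_i$, and some $u\in\QQ\Lambda$.
\end{definition}

For a set $P$ of primes of $K$, put $\Sigma(P)=\sum_{\fp\in P}(\log N\fp)/N\fp$.

\begin{theorem}\label{T:main}
Let $B\geq1$, and let $\cP$ be any set of primes of $K$ with $\Sigma(\cP)=\infty$. There are a finite subset $P_0\subset\cP$ and a theta system over $K$ with the following property. If $\alpha\in\Kab$ is an algebraic integer with $\house{\alpha}\leq B$ and $K(\alpha)/K$ is unramified at $P_0$, then the system represents $\alpha$ with at most $B^2$ terms.
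\end{theorem}

The next form does not refer to an unspecified set $P_0$. Let $\mathcal A(K,C)$ be the set of algebraic integers $\alpha\in\Kab$ such that the set $R$ of primes ramified in $K(\alpha)/K$ has $\Sigma(R)\leq C$. For $C\geq1$ this allows every conductor with at most $C$ distinct prime factors. By Markov's inequality, the excluded conductors have upper density $O(1/C)$.

\begin{cor}\label{C:conductor}
Fix $C>0$.
\begin{enumerate}
\item[(a)] For every $B\geq1$, one theta system over $K$ represents all $\alpha\in\mathcal A(K,C)$ with $\house\alpha\leq B$, using at most $B^2$ terms.
\item[(b)] The houses of the elements of $\mathcal A(K,C)$ form a well-ordered subset of $\RR$.
\end{enumerate}
\end{cor}

Part (b) says that there is a gap above every value, as in \cite{RW} and \cite{BDKM} for cyclotomic integers. The next corollary applies to every field with a real place.

\begin{cor}\label{C:noCM}
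Suppose that $K$ has no CM subfield.
\begin{enumerate}
\item[(a)] For all $B,C$ there is a finite set $E\subset\Qbar$ such that each $\alpha\in\mathcal A(K,C)$ with $\house\alpha\leq B$ is a sum of at most $B^2$ terms $c\zeta$, with $c\in E$ and $\zeta$ a root of unity.
\item[(b)] If also $K\neq\QQ$, then the union of the narrow ray class fields of $K$ modulo the primes of degree one contains only finitely many algebraic integers of house at most $B$.
\end{enumerate}
\end{cor}

\begin{remark}
The theta functions cannot be omitted from Theorem~\ref{T:main}. Suppose that $K$ contains an imaginary quadratic field, with ring of integers $\ZZ+\ZZ\tau$, and fix a prime $p$. Consider the Siegel values $g_a(\tau)$ for $a\in\ZZ[1/p]^2\setminus\ZZ^2$ \cite[Chapter 2]{KL}. They are algebraic integers in $\Kab$, unramified outside $6p$. Their conjugates have absolute values $|g_{a'}(\tau')|$ with $\tau'$ in a finite set, so the product expansion bounds their houses uniformly. On the other hand, ratios of differences of values of $\wp$ are monomials in the $g_a(\tau)$. So a finite extension of the field that they generate contains a $\ZZ_p^2$-extension of $K$. Hence they do not all lie in $K'(\mu_\infty)$ for any number field $K'$.
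\end{remark}

\subsection{Prior results}

To our knowledge, Theorem~\ref{T:loxton} had not been extended beyond cyclotomic closures. What was known about $\Kab$ concerns points whose height tends to zero. Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier \cite{AZ} used the Frobenius congruence to bound the Weil height from below. Ferraguti--Pagano \cite{FP} obtained such a bound for the canonical heights of rational maps of $\PP^1$.

The closest work is that of Ji--Song--Xie \cite[\S1.1]{JSX}. They start from a projective variety with a polarization and a generic sequence of abelian points of height tending to zero, with bounded ramification at each prime outside a finite set. They show that a finite image of the variety is covered by a torus torsor over an abelian variety. The appearance of these torsors, and the use of equidistribution to turn Frobenius elements into maps, are due to them.

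In our problem no variety is given, and the heights are merely bounded. The variety has to be constructed, and it comes with a rational self-map that is not known to be polarized. For this reason we cannot quote \cite{JSX}, and we prove the classification that we need.

\subsection{Overview of the proof}

In \S\ref{sec:limit} we replace a sequence $(\alpha_k)$ by one element $x$ of an ultraproduct, on which commuting Frobenius automorphisms $\sigma_p$ act. The proof then has four steps.

\begin{itemize}
\item \textbf{Step 1: finite transcendence degree} (\S\ref{sec:trdeg}). A determinant estimate, based on the congruence used in \cite{AD}, shows that the Frobenius conjugates of $x$ generate a field of finite transcendence degree $r$. The combinatorial part is in the spirit of Bieri--Groves \cite{BG}.

\item \textbf{Step 2: finite generation} (\S\ref{sec:expansion}, \S\ref{sec:heights}). Some $\sigma_\ell$ expands divisor classes at rate $\ell$, while its degree is at most $\ell^r$. These two facts force it to be a rational self-map $f$ of a variety $X$.

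\item \textbf{Step 3: uniformization} (\S\ref{sec:connection}, \S\ref{sec:uniformization}). The other Frobenius lifts give a flat connection preserved by $f$, by a construction of Mehta--Srinivas \cite{MS}. Its monodromy is virtually nilpotent, and $X$ is covered by a torus torsor over an abelian variety. As in Dinh--Sibony \cite{DS} and \cite{JSX}, the uniformization comes from a repelling periodic point.

\item \textbf{Step 4: special values} (\S\ref{sec:values}). The abelian variety has complex multiplication, and the $\alpha_k$ come from torsion points. A version of Cassels's orthogonality argument shows that $x$ is a sum of at most $B^2$ theta functions.
\end{itemize}

The expectation that commuting Frobenius lifts force toric geometry goes back to Borger \cite{Bo}.

\subsection{Future directions}

We have not been able to remove the set $P_0$ from Theorem~\ref{T:main}. Loxton's theorem shows that it is unnecessary for $K=\QQ$, and we expect the same for every $K$. Our proof is also ineffective. An explicit form over an imaginary quadratic field, for small $B$, would be the analogue of the classification in \cite{Ca,B+}.

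\section{Passage to a limit}\label{sec:limit}

We reduce to a statement about sequences and prove the basic determinant estimate.

\subsection{A statement about sequences}

\begin{theorem}\label{T:seq}
Let $(\alpha_k)$ be a sequence of algebraic integers in $\Kab$ with $\house{\alpha_k}\leq B$, where $B\geq1$. Let $\Sigma(\cP)=\infty$, and suppose that each prime in $\cP$ is unramified in $K(\alpha_k)$ for all large $k$. Then there is a theta system over $K$ such that, for infinitely many $k$, it represents $\alpha_k$ with at most $B^2$ terms and $\house{\alpha_k}\leq\limsup_i\house{\alpha_i}$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{T:main} and its corollaries]
There are countably many theta systems up to isomorphism, since a theta function with given $\cH,\psi$ is determined by its values at finitely many points of $\QQ\Lambda$. Enumerate the systems. Any finite number of them can be merged by taking the product of the abelian varieties. If Theorem~\ref{T:main} failed, we could choose $\alpha_k$ unramified at the first $k$ primes of $\cP$ and not represented with at most $B^2$ terms by any of the first $k$ systems. This contradicts Theorem~\ref{T:seq}.

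A sequence in $\mathcal A(K,C)$ has a subsequence along which each prime is eventually ramified or eventually unramified. The primes of the first kind have $\Sigma\leq C$, so Theorem~\ref{T:seq} applies with $\cP$ the set of the others. Corollary~\ref{C:conductor}(a) follows as above. For part (b), the last inequality in Theorem~\ref{T:seq} excludes a strictly decreasing sequence of houses.

If $K$ has no CM subfield then $A=0$, which gives Corollary~\ref{C:noCM}(a). The integers in (b) therefore lie in $K'(\mu_\infty)$ for one finite Galois extension $K'/K$. For large $p$, all primes above $p$ have the same inertia group in $\Gal(K'(\mu_\infty)/K)$. If one prime of $K\neq\QQ$ above such a $p$ has degree one, then there is a second prime above $p$. So for large $p$ the integers in question lie in the narrow Hilbert class field. Only finitely many fields remain, and Northcott's theorem applies.
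\end{proof}

The rest of the paper proves Theorem~\ref{T:seq}.

\subsection{Notation}

Put $d=[K:\QQ]$. We may shrink $\cP$, keeping $\Sigma(\cP)=\infty$, so that its members $\fp$ have $K_\fp=\QQ_p$, with distinct residue characteristics $p$ satisfying
\begin{equation}\label{eq:bigp}
\log p>d(1+\log B).
\end{equation}
We regard $\cP$ as a set of rational primes, and write $\fp,\fq,\fl$ for the chosen primes of $K$ above $p,q,\ell$. A finite set $P\subset\cP$ is \emph{large} if
\[
\Sigma(P)\geq\Sigma_0:=d(1+\log B).
\]
Let $\langle P\rangle$ be the set of positive integers whose prime factors all lie in $P$.

Fix a nonprincipal ultrafilter $\cU$. ``For most $k$'' means for all $k$ in some member of $\cU$. Let $\bF$ be the set of sequences $z=(z_k)$ in $\Qbar$ of bounded Weil height, modulo equality for most $k$. It is an algebraically closed field containing $\Qbar$. The height of an element of $\bF$ is the limit of the heights along $\cU$.

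Let $L_k=K(\alpha_k)$, and let $\bL\subset\bF$ be the subfield where $z_k\in L_k$. For $p\in\cP$, the Frobenius elements of $\fp$ define an automorphism $\sigma_p$ of $\bL$. Define $\sigma_n$ for $n\in\langle\cP\rangle$ multiplicatively. Because $L_k/K$ is abelian, for most $k$ the element $\sigma_p$ preserves every place above $\fp$, and
\begin{equation}\label{eq:frob}
\sigma_p(z)\equiv z^p\pmod{\fp\mathcal O_{L_k}}\qquad(z\in\mathcal O_{L_k}).
\end{equation}
Put $x=(\alpha_k)\in\bL$ and $x_n=\sigma_nx$.

\subsection{A determinant estimate}

\begin{prop}\label{P:det}
Let $y=(y_i)$ be a finite tuple of elements $x_n$, and let $P$ be large. For $D\geq1$ put $S_D=\langle P\rangle\cap[1,D]$. Let $S$ be either $S_D$ or $S_D\cup\{j,j^2,\dots,j^c\}$, where $j\in\cP\setminus P$. Give $\sigma_ny_i$ the weight $n$, and let $M(W)$ be the $K$-span of the monomials of weight at most $W$ in the $\sigma_ny_i$ with $n\in S$. Then, as $W\to\infty$, the space $M(W)$ has a basis of monomials whose mean (unweighted) degree is at most
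\[
C_P\,W/D+O(\log W),\qquad C_P:=(1+\log B)\max P.
\]
\end{prop}

\begin{proof}
Attach an indeterminate $X_{n,i}$ to $\sigma_ny_i$. Order the monomials lexicographically, taking the indices $n$ in the order $j^c,\dots,j$ and then $S_D$ in increasing order, with earlier variables more significant. Among the monomials of weight at most $W$, keep those whose value is not in the span of the values of smaller ones. This gives a basis $m_1,\dots,m_N$, with $N=W^{O(1)}$.

For most $k$, the $k$-th components $m_{1,k},\dots,m_{N,k}$ are linearly independent over $K$. Indeed, they have bounded house. If they are dependent, Cramer's rule applied to their conjugates gives a relation over $K$ of bounded height, and there are finitely many such relations. Fix such a $k$ for which \eqref{eq:frob} holds at $P$ and $j$. Choose $g_1,\dots,g_N\in\Gal(L_k/K)$ with
\[
\Delta:=\det(g_a m_{b,k})_{a,b}\neq0.
\]
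By the choice of basis, $\Delta$ does not change if each $m_b$ is replaced by a polynomial of weight at most $W$ with largest term $m_b$.

Call $n$ \emph{outer} if $n\in S_D$ and $n>D/\max P$, and \emph{inner} otherwise. Let $e_{\rm in}$ and $e_{\rm out}$ be the degrees of $m_1\cdots m_N$ in the inner and outer variables. For a given $\ell\in P$, make the replacement
\[
X_{n,i}^a\ \longmapsto\ X_{n,i}^{a-\ell\lfloor a/\ell\rfloor}\,(X_{n,i}^\ell-X_{n\ell,i})^{\lfloor a/\ell\rfloor}
\]
for all inner $n\in S_D$. By \eqref{eq:frob}, each such factor contributes $\fl^{\lfloor a/\ell\rfloor}$ to $\Delta$. Separately, for $n=j,\dots,j^c$, replace $X_{n,i}^a$ by $(X_{n,i}-X_{n/j,i}^j)^a$. Each such factor contributes the $a$-th power of the chosen prime above $j$. Comparing the norm of $\Delta$ with its house, and using \eqref{eq:bigp} and $\Sigma(P)\geq\Sigma_0$, we get
\[
(1+\log B)e_{\rm in}-O(N)\leq\log N!+(e_{\rm in}+e_{\rm out})\log B.
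\]
Hence $e_{\rm in}+e_{\rm out}\leq(1+\log B)e_{\rm out}+O(N\log W)$. Finally, $e_{\rm out}\leq NW\max P/D$.
\end{proof}

\section{Finite transcendence degree}\label{sec:trdeg}

In this section we carry out Step 1.

\begin{lemma}\label{L:algebraic}
Let $P$ be large and $j\in\cP\setminus P$. Suppose that $D$ is sufficiently large, $c\geq1$, and $j^c\leq D/(\log D)^{\#P+1}$. Then $x_{j^c}$ is algebraic over the field generated over $K$ by the $x_{j^i}$ with $i<c$ and the $x_m$ with $m\in S_D$.
\end{lemma}

\begin{proof}
Suppose not, and apply Proposition~\ref{P:det} with $y=(x)$. We have
\[
M(W)=\bigoplus_a x_{j^c}^a\,M'(W-aj^c),
\]
where $M'$ is formed from the other variables. By the Hilbert--Serre theorem, $\dim M'(W)$ is asymptotic to a positive multiple of $W^\rho$ for some $\rho\leq\#S=O((\log D)^{\#P})$. In any basis of monomials, the mean exponent of $x_{j^c}$ is therefore asymptotic to $W/((\rho+2)j^c)$. This forces $D\leq C_P(\rho+2)j^c$, which is false for large $D$.
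\end{proof}

\begin{prop}\label{P:trdeg}
The field $K(x_n\colon n\in\langle\cP\rangle)$ has finite transcendence degree.
\end{prop}

\begin{proof}
Fix a finite set $Q\subset\cP$ with $\Sigma(Q)\geq2\Sigma_0+1$. Let $E_t$ be the field of elements of $\bL$ algebraic over $K(x_m\colon m\in\langle Q\rangle,\ m\leq t)$, and let $E_\infty=\bigcup E_t$. By Lemma~\ref{L:algebraic} with $c=1$, we have $x_j\in E_\infty$ for all $j\in\cP$. Since the $\sigma_n$ commute, every $\sigma_j$ maps $E_\infty$ into itself. So it suffices to treat $E_\infty$.

Call $n\in\langle Q\rangle$ a \emph{jump} if $x_n\notin E_{n-1}$. Divisors of jumps are jumps, because $\sigma_mE_t\subset E_{mt}$. Suppose that there are infinitely many jumps. Then there is a nonempty $J\subset Q$ such that $\langle J\rangle$ consists of jumps. Take $J$ maximal and fix $j\in J$. The $x_n$ with $n\in\langle J\rangle$ are algebraically independent, so $J\setminus\{j\}$ is not large, by Lemma~\ref{L:algebraic}. Hence $P:=Q\setminus J$ is large.

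By maximality there are $n_0\in\langle J\rangle$ and $b\geq1$ such that $\ell^bn_0$ is not a jump for any $\ell\in P$. So there is $\theta<1$ with $x_{\ell^bn_0}\in E_{\theta\ell^bn_0}$ for all $\ell\in P$. Applying $\sigma_m$ for $m\leq t$, we find that
\[
\sigma_{\ell^bn_0}E_t\subset E_{\theta\ell^bn_0t}\qquad\text{for all }t.
\]
Given $m=\prod_{\ell\in P}\ell^{a_\ell}$, use this inclusion $\lfloor a_\ell/b\rfloor$ times for each $\ell$. We obtain constants $C>0$ and $0<\epsilon<\frac12$ such that for every $D$, and every sufficiently high power $n_1$ of $n_0$,
\[
x_{mn_1}\in E_{CD^{1-2\epsilon}n_1}\qquad(m\in S_D).
\]
Take $D$ large and choose $c$ with $D^{1-\epsilon}/j<j^c\leq D^{1-\epsilon}$. Applying $\sigma_{n_1}$ to the conclusion of Lemma~\ref{L:algebraic} shows that $j^cn_1$ is not a jump. This is a contradiction.
\end{proof}

Let $\bE$ be the algebraic closure in $\bF$ of the field in Proposition~\ref{P:trdeg}, and let $r$ be its transcendence degree. If $r=0$, then $\alpha_k$ is constant for most $k$ and Theorem~\ref{T:seq} holds with $A=0$. We assume from now on that $r\geq1$. Fix a finite tuple $y$ of elements $x_n$ that contains $x$ and a transcendence basis of $\bE$.

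\section{An expanding Frobenius element}\label{sec:expansion}

We now read Proposition~\ref{P:det} as an inequality between divisor classes.

A point of $\PP^m(\bE)$ defines a nef class on every sufficiently high projective model of every sufficiently large finitely generated subfield $E\subset\bE$. We divide intersection numbers by $[E:K(y)]$, so that they do not depend on $E$. Write $N\leq L$ if $L-N$ is pseudoeffective. For classes defined over $\bE\cap\bL$, this relation is preserved by each $\sigma_n$. For nef $N,L$ with $L^r>0$, Siu's inequality \cite[Theorem 2.2.15]{La} states that
\begin{equation}\label{eq:siu}
N\leq r\,\frac{N\cdot L^{r-1}}{L^r}\,L.
\end{equation}
Let $H_n$ be the class of $(1:\sigma_ny)$. It is nef, and $H_n^r>0$.

\begin{lemma}\label{L:contraction}
If $P$ is large, then $H_1\leq(\log D)^{O(1)}D^{-1}\sum_{m\in S_D}H_m$ as $D\to\infty$.
\end{lemma}

\begin{proof}
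Put $s=\#S_D$ and $L=\sum_{m\in S_D}H_m$. Let $V_m$ be the span of $1$ and the $\sigma_my_i$, and let $V=\prod_{m\in S_D}V_m$ be the span of the products. Apply Proposition~\ref{P:det} with $S=S_D$ and $W=2Dsa$, where $a\to\infty$. The space $M(W)$ contains $(V_1^{Ds}V)^a$. At least half of the basis monomials have degree at most $3C_PW/D$, so they lie in $V^{\lfloor6C_Psa\rfloor}$. Comparing leading terms of Hilbert polynomials gives
\[
(DsH_1+L)^r\leq2(6C_Ps)^rL^r.
\]
The left side is at least $rDs\,H_1\cdot L^{r-1}$. Now use \eqref{eq:siu} and $s=(\log D)^{O(1)}$.
\end{proof}

\begin{prop}\label{P:expansion}
There is a prime $\ell\in\cP$ such that, for every $\epsilon>0$, we have $H_{\ell^n}\geq\ell^{(1-\epsilon)n}H_1$ for all large $n$.
\end{prop}

\begin{proof}
Fix a finite set $Q\subset\cP$ with $\Sigma(Q)>r\Sigma_0$. Since $Q$ is finite, it is enough to find a suitable $\ell\in Q$ for each small $\epsilon$, and we may replace $\epsilon$ by $3\epsilon$ in the conclusion. Put $G_n=n^{\epsilon-1}H_n$. Let $t$ be a large integer, and choose divisors $n_1,\dots,n_r$ of $\prod_{p\in Q}p^{2t}$ that maximize
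\[
I=G_{n_1}\cdots G_{n_r}>0.
\]

Let $P_i$ be the set of $p\in Q$ with $p^t\nmid n_i$, and suppose that $P_i$ is large. Apply $\sigma_{n_i}$ to Lemma~\ref{L:contraction}, with $P=P_i$ and $D=2^t$. This gives
\[
G_{n_i}\leq t^{O(1)}2^{-\epsilon t}\sum_{m\in S_D}G_{n_im}.
\]
Each $n_im$ divides $\prod p^{2t}$. Intersecting with the other $r-1$ classes yields $I\leq t^{O(1)}2^{-\epsilon t}I$, which is false for large $t$.

So no $P_i$ is large, and some $\ell\in Q$ satisfies $\ell^t\mid n_i$ for all $i$. Put
\[
L=\sum_iG_{n_i/\ell^t},\qquad L'=\sum_iG_{n_i}=\ell^{(\epsilon-1)t}\sigma_\ell^tL.
\]
Then $L\cdot L'^{\,r-1}\leq r^rI$ and $L'^{\,r}\geq I$. By \eqref{eq:siu}, $L\leq r^{r+1}L'$, so $\sigma_\ell^tL\geq\ell^{(1-2\epsilon)t}L$ for large $t$. Fix such a $t$ and iterate. By \eqref{eq:siu} the classes $L,H_1,H_\ell,\dots,H_{\ell^t}$ are bounded by multiples of one another, and the claim follows.
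\end{proof}

Fix such an $\ell$. Put $\sigma=\sigma_\ell$ and $F=K(y,\sigma y,\sigma^2y,\dots)$.

\section{Heights and finite generation}\label{sec:heights}

The tuples $\sigma^ny$ have bounded height, while their classes grow without bound. We deduce that the algebraic structure of $\bE$ determines all heights on it, and use this to complete Step 2.

\subsection{Invariance of heights}

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\QQ$, and put $d_v=[K_v:\QQ_v]/d$. Let $\EE_v$ denote the average over all $K$-embeddings $\Qbar\to\overline K_v$, for the Galois-invariant probability measure. Let $\bc=(c_v)$ be a family with $c_v\in|K_v^\times|_v$, equal to $1$ for all but finitely many $v$. For $z\in\bF$ put
\[
h_{\bc}(z)=\lim_{\cU}\sum_vd_v\,\EE_v\log^+(|z_k|_v/c_v).
\]
We write $h_B$ when $c_v=B$ at the infinite places and $c_v=1$ elsewhere. Thus $h_B(x_n)=0$.

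We say that $|z|_v\leq c$ holds \emph{in the limit} if, for each $c'>c$, the measure of the set of embeddings with $|z_k|_v>c'$ tends to $0$ along $\cU$. If $\bc,\bc'$ differ only at $v$ and $c=c_v<c'_v$, this is equivalent to $h_{\bc}(z)=h_{\bc'}(z)$.

We use the following results of Zhang \cite{Zh} and Yuan \cite{Yu}; see \cite[\S\S5.2--5.3]{YZ} for the nef case. Arithmetic intersection numbers are divided by $d$.

\begin{theorem}[Zhang, Yuan]\label{T:ZY}
Let $\overline L,\overline N$ be nef hermitian line bundles on an integral model of a projective variety of dimension $r$ over $K$.
\begin{enumerate}
\item[(a)] If $L^r>0$ and $c<\overline L^{r+1}/((r+1)L^r)$, then $h_{\overline L}>c$ on a dense open subset.
\item[(b)] If $\overline L^{r+1}>(r+1)\overline L^r\cdot\overline N$, then $h_{\overline L}\geq h_{\overline N}$ on a dense open subset.
\end{enumerate}
\end{theorem}

The next proof is the variational argument of \cite{Yu} with a varying polarization; compare \cite{BS}.

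\begin{prop}\label{P:invariance}
Let $F\subset E\subset\bE$ be a field and let $\iota\colon E\to\bE$ be a $K$-embedding. Suppose that the heights of the tuples $\iota(\sigma^ny)$ are bounded for $n$ in some infinite set. Then $h_{\bc}(\iota z)=h_{\bc}(z)$ for all $z\in E$ and all $\bc$. In particular, a bound $|z|_v\leq c$ with $c\in|K_v^\times|_v$ that holds in the limit for $z$ also holds for $\iota z$.
\end{prop}

\begin{proof}
Up to an additive constant, $h_{\bc}$ is the height of a nef hermitian line bundle on a model of $\PP^1$. Let $\overline N$ be its pullback by $z$. Let $\overline L_n$ be the pullback by $(1:\sigma^ny)$ of the bundle that gives the Weil height. Both live on an integral model of $K(z,\sigma^ny)$. Put $I_n=\overline L_n^r\cdot\overline N/L_n^r\geq0$. By Proposition~\ref{P:expansion}, $N\leq\epsilon_nL_n$ with $\epsilon_n\to0$.

The embedding $\iota$ gives a sequence of points of this model, which avoids any given proper subvariety for most $k$. Let $h$ be its limiting height for $\overline N$, and let $C$ bound its limiting heights for the $\overline L_n$. Fix a positive integer $t$. Theorem~\ref{T:ZY}(a), applied to $\overline L_n+t\overline N$, gives
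\[
C+th\geq tI_n/(1+t\epsilon_n)^r.
\]
Next, rescale the metric of $\overline L_n$ so as to add $c>0$ to its heights. This adds $(r+1)cL_n^r$ to $\overline L_n^{r+1}$, and adds $rcL_n^{r-1}\cdot N$ to $\overline L_n^r\cdot\overline N$. So Theorem~\ref{T:ZY}(b) applies to the rescaled bundle and $t\overline N$ once $c(1-rt\epsilon_n)>tI_n$. For large $n$ we get
\[
th\leq C+tI_n/(1-rt\epsilon_n).
\]
Letting $n\to\infty$ in the given set and then $t\to\infty$, we obtain
\begin{equation}\label{eq:formula}
h=\lim_n I_n.
\end{equation}
The numbers $I_n$ do not depend on $\iota$, and the inclusion $E\subset\bE$ satisfies the hypothesis for all $n$. The proposition follows.
\end{proof}

\subsection{Finite generation}

Choose a sequence of $K$-embeddings $\iota_k\colon\Qbar\to\overline K_\fl$ at random, for the ultraproduct (Loeb) measure, and put $|z|_\nu=\lim_\cU|\iota_kz_k|_\fl$. For $z\neq0$ the averages $\EE_\fl\bigl|\log|z_k|_\fl\bigr|$ are bounded, so $0<|z|_\nu<\infty$ almost surely. Since $\bE$ is countable, $\nu$ is almost surely an absolute value on $\bE$ that satisfies every bound holding in the limit at $\fl$. We call such a $\nu$ \emph{typical}. Each place above $\fl$ of a finite extension of $K$ occurs with positive probability, so it is induced by a typical $\nu$.

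\begin{prop}\label{P:fg}
The field $F$ is finitely generated, and $[F:\sigma F]=\ell^r$. For typical $\nu$, the residue field $\Bbbk$ of $(F,\nu)$ has transcendence degree $r$ over $\mathbb F_\ell$.
\end{prop}

\begin{proof}
Since $F\subset\bL$, the absolute value $\nu$ is discrete on $F$ with uniformizer $\ell$. The map $\sigma$ preserves $\nu$, and induces the $\ell$-th power map on $\Bbbk$.

The extension $F=(\sigma F)(y)$ of $\sigma F$ is finite. Every extension of $\nu|_{\sigma F}$ to $F$ has the form $\nu\circ\iota$, for an embedding $\iota\colon F\to\bE$ over $\sigma F$. For $z\in F^\times$ we have $|z/\sigma z|_\fl=1$ in the limit. By Proposition~\ref{P:invariance}, the same holds for $\iota z/\sigma z$, so $|\iota z|_\nu=|\sigma z|_\nu=|z|_\nu$. Thus the extension is unique, and
\[
[F:\sigma F]=[\Bbbk:\Bbbk^\ell]\leq\ell^{\operatorname{trdeg}\Bbbk}\leq\ell^r.
\]

Let $F_i=K(y,\dots,\sigma^iy)$. The map $\sigma$ multiplies the intersection numbers of classes defined over $F_i$ by
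\[
\lambda=[F_{i+1}:\sigma F_i]/[F_{i+1}:F_i].
\]
This number is therefore independent of $i$, and $\lambda\geq\ell^r$ by Proposition~\ref{P:expansion}. For large $i$ its numerator is $[F:\sigma F]$. Hence $F_{i+1}=F_i$ for large $i$, and all the inequalities above are equalities.
\end{proof}

Enlarging $y$, we now assume that $F=K(y)$. By \eqref{eq:siu}, Proposition~\ref{P:expansion} remains true.

\begin{prop}\label{P:allq}
We have $\sigma_qF\subset F$ for every $q\in\cP$.
\end{prop}

\begin{proof}
Let $z=\sigma_qy_i$, and let $z'\in\bE$ be a conjugate of $z$ over $F$. We have $h_B(z)=0$, and $|z-y_i^q|_\fq\leq1/q$ in the limit. By Proposition~\ref{P:invariance}, both statements hold for $z'$. If $z'\neq z$, the product formula for $z_k-z'_k$ gives $0\leq\log2B-\frac1d\log q$ in the limit. This contradicts \eqref{eq:bigp}.
\end{proof}

\subsection{Large primes}

Let $F'\subset\bE$ be a finite extension of $F$, and fix a normal projective model of $F'$ over $\mathcal O_K$. The components of its fiber at a finite place $v$ define absolute values on $F'$, which we call the \emph{Gauss norms} over $v$.

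\begin{lemma}\label{L:gauss}
For all but finitely many $v$, the following holds for all $z\in F'$ and $c\in|K_v^\times|_v$. We have $|z|_v\leq c$ in the limit if and only if $|z|_\eta\leq c$ for every Gauss norm $\eta$ over $v$.
\end{lemma}

\begin{proof}
Exclude finitely many $v$. Then an absolute value over $v$, on $F$ or on $F'$, is a Gauss norm exactly when the reduction of $(1:y)$ has transcendence degree $r$. The same is true with $\sigma y$ in place of $y$. So on $F$, an absolute value $\eta$ is a Gauss norm if and only if $\eta\circ\sigma$ is one. By induction the description holds for every $\sigma^ny$, with no further exclusions.

Hence the probability measure $c_1(\overline L_n)_v^r/L_n^r$ is supported on the Gauss norms. Let $K'=F'\cap\Qbar$. We may assume that there is exactly one Gauss norm $\eta$ over each place $v'$ of $K'$ above $v$. Its mass is then $m_\eta=[K'_{v'}:K_v]/[K':K]$, for every $n$. If $\bc,\bc'$ differ only at $v$, then \eqref{eq:formula} gives
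\[
h_{\bc}(z)-h_{\bc'}(z)=d_v\sum_\eta m_\eta\bigl(\log^+(|z|_\eta/c_v)-\log^+(|z|_\eta/c'_v)\bigr).
\]
The lemma follows.
\end{proof}

\section{An invariant connection}\label{sec:connection}

We begin Step 3. Let $K_1=F\cap\Qbar$, let $X$ be a smooth projective model of $F$ over $K_1$, and let $H$ be a very ample class on $X$. Choose $h\geq1$ such that $\sigma^h$ fixes $K_1$. Then $\sigma^h=f^*$ for a dominant rational map $f\colon X\dashrightarrow X$. Put $\kappa=\ell^h$. We may replace $h$ by a multiple at any time. Pullbacks of nef classes are taken on models where the maps are morphisms.

For every $\epsilon>0$ and all large $n$ we have
\begin{equation}\label{eq:conformal}
\deg f=\kappa^r,\qquad\kappa^{(1-\epsilon)n}H\leq f^{n*}H\leq\kappa^{(1+\epsilon)n}H.
\end{equation}
The degree and the lower bound come from Propositions~\ref{P:fg} and~\ref{P:expansion}. They give $f^{n*}H\cdot H^{r-1}\leq\kappa^{n+o(n)}$, and the upper bound follows from \eqref{eq:siu}.

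For a nef class $N$ on any model we have $f^{n*}N\cdot(f^{n*}H)^{r-1}=\kappa^{nr}N\cdot H^{r-1}$. So \eqref{eq:conformal} implies, uniformly in $N$,
\begin{equation}\label{eq:growth}
f^{n*}N\cdot H^{r-1}=\kappa^{n+o(n)}\,N\cdot H^{r-1},\qquad(f^{n*}H)^{r-1}\cdot H=\kappa^{(r-1)n+o(n)}.
\end{equation}

\begin{prop}\label{P:connection}
There is a flat torsion-free rational connection $\nabla$ on $\Omega^1_{X_\CC}$ with $f^*\nabla=\nabla$.
\end{prop}

\begin{proof}
Fix a transcendence basis $t_1,\dots,t_r$ of $F$. Let $q\in\cP$ be large, and let $\eta$ be a Gauss norm on $F$ over $\fq$. Its valuation ring is essentially smooth over $\ZZ_{(q)}$, with coordinates $t_i$. It is preserved by $f^*$, and the reduction of $f$ is separable of degree $\kappa^r$. The residue field $\Bbbk_\eta$ is generated by the reduction of $y$. By Proposition~\ref{P:allq}, Lemma~\ref{L:gauss} and \eqref{eq:frob}, the map $\sigma_q$ preserves $\eta$ and lifts the Frobenius of $\Bbbk_\eta$.

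So $q^{-1}\sigma_q^*$ induces a Frobenius-linear endomorphism $\xi$ of $\Omega^1_{\Bbbk_\eta}$, which commutes with $f^*$. If $\sigma_qt_i=t_i^q+q\delta_i$, then
\[
\omega_i:=\xi(dt_i)=t_i^{q-1}dt_i+d\delta_i.
\]
These forms are closed. Their wedge product differs from the nonexact form $\bigwedge t_i^{q-1}dt_i$ by an exact form, so they are a basis. Let $\nabla_q$ be the connection that kills them. It is flat and torsion-free. It kills the whole image of $\xi$, which is the $\Bbbk_\eta^q$-span of the $\omega_i$. In particular it kills the basis $f^*\omega_i=\xi(f^*dt_i)$, so $f^*\nabla_q=\nabla_q$.

We claim that $\nabla_q$ has bounded degree. For a point $g\in\PP^m(\Bbbk_\eta)$ with class $N_g$, put $\deg g=N_g\cdot H^{r-1}$. By \eqref{eq:conformal} there are $n$ and a rational number $a$ with $2a^{r-1}\leq\kappa^{nr}$ such that $aH-f^{n*}H$ is $\QQ$-linearly equivalent to an effective divisor. This persists modulo all large primes. The projection formula then gives $\deg f^{n*}g\geq2\deg g$ for all $g$.

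Let $g$ have as coordinates $1$ and the Christoffel symbols of $\nabla_q$ with respect to the $t_i$. By invariance, $f^{n*}g$ is obtained from $g$ by the reduction of a fixed linear transformation over $F$. Hence $2\deg g\leq\deg g+O(1)$, uniformly in $q$. This proves the claim.

The flat, torsion-free, invariant connections of bounded degree are parametrized by a scheme of finite type over $\mathcal O_{K_1}$. It has points in infinitely many characteristics, so it has a point over $\CC$.
\end{proof}

\section{Uniformization}\label{sec:uniformization}

In this section we work over $\CC$, and use only \eqref{eq:conformal} and Proposition~\ref{P:connection}.

\subsection{Consequences of expansion}

The following lemma holds for any smooth projective variety with a map satisfying \eqref{eq:conformal}. In particular it holds for a generically finite cover of $X$ to which $f$ lifts.

\begin{lemma}\label{L:poles}
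\begin{enumerate}
\item[(a)] A finite-dimensional $f^*$-stable space of rational functions consists of constants.
\item[(b)] Let $\omega$ be a rational $1$-form such that the $f^{n*}\omega$ span a finite-dimensional space modulo the span of the forms $dg/g$. Then $\omega$ has at worst a logarithmic pole along each prime divisor.
\item[(c)] A flat rational connection isomorphic to its pullback by $f$ has regular singularities.
\item[(d)] Let $\mathcal W$ be a finite-dimensional $f^*$-stable subspace of $\varinjlim H^1(U,\QQ)$, where $U$ runs over the nonempty Zariski open subsets. The eigenvalues of $f^*$ have absolute value $\kappa^{1/2}$ on $\mathcal W\cap H^1(X,\QQ)$, and absolute value $\kappa$ on the quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because, by \eqref{eq:growth}, the pullbacks of a nonconstant function have unbounded degree.

We prove (b) and (c) together. Let $v$ be a divisorial valuation, with local coordinates $t_i$ and uniformizer $t_1$. The logarithmic pole order of $g_1dt_1/t_1+\sum_{i>1}g_idt_i$ is $\max(0,-\min_iv(g_i))$. It is unchanged when $v$ is extended to a finite extension. In case (b), let $\irr(v)$ be this order for $\omega$. In case (c), let $\irr(v)$ be the infimum of the orders of the connection matrix, over all bases and all finite extensions. This bounds the Katz rank along $v$, so its vanishing along all prime divisors implies regularity \cite[II.1, II.4]{De}.

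In both cases there is an effective divisor $D_0$ with $\irr(v\circ f^{n*})\leq v(D_0)$ for all $v$ and $n$. Suppose that $\irr(\operatorname{ord}_Z)=c>0$ for a prime divisor $Z$. On a smooth model where $f^n$ is a morphism, let $Z_n$ be the part of $f^{n*}Z$ that dominates $Z$. Then $cZ_n$ is at most the pullback of $D_0$. Intersecting with $(f^{n*}H)^{r-1}$ gives $c\kappa^{nr}Z\cdot H^{r-1}\leq\kappa^{(r-1)n+o(n)}$, a contradiction.

For (d), the first assertion follows by applying \eqref{eq:growth} to the nef class of $i\omega\wedge\overline\omega$, for a holomorphic eigenform $\omega$. The residue map embeds the quotient in the space of numerically trivial $\QQ$-divisors. Let $\|c\|$ be the sum of the absolute values of the residues of $c$ on $X$, weighted by the degrees of the divisors. On a suitable blowup, the residue of a rational class $c$ is $D^+-D^-$ with $D^\pm$ effective and disjoint. They are numerically equivalent, hence nef. So
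\[
\|f^{n*}c\|=2f^{n*}D^+\cdot H^{r-1}=\kappa^{n+o(n)}\|c\|.
\]
This is uniform in $c$, so it holds for real classes too. The second assertion follows.
\end{proof}

\subsection{The monodromy group}

By \eqref{eq:conformal}, the dynamical degrees of $f$ are $\kappa^i$. We may therefore use the following result \cite{Gu}, \cite[Theorem 1.1]{DNT}.

\begin{theorem}[Guedj, Dinh--Nguyen--Truong]\label{T:guedj}
Let $f$ be a dominant rational self-map of a complex projective manifold whose topological degree exceeds its other dynamical degrees. There is a probability measure $\mu$, giving no mass to proper subvarieties, such that $(\deg f)^{-n}f^{n*}\beta\to\mu$ for every smooth probability measure $\beta$. The repelling periodic points in the support of $\mu$ are equidistributed with respect to $\mu$.
\end{theorem}

Let $U$ be a Zariski open set on which $\nabla$ is regular. Then $\nabla$ defines an affine structure on $U$. After increasing $h$, we may choose a repelling fixed point $o\in U\cap\operatorname{supp}\mu$. In an affine chart centered at $o$, the map $f$ is an expanding linear map $T$. The inverse of the chart extends, by the equation $\Phi\circ T=f\circ\Phi$, to a meromorphic map $\Phi\colon\CC^r\dashrightarrow X$.

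Let $\Gamma\subset\operatorname{Aff}(\CC^r)$ be the monodromy group of the affine structure. It is finitely generated. Let $\widetilde U\to U$ be the corresponding covering with group $\Gamma$.

\begin{lemma}\label{L:develop}
The developing map identifies $\widetilde U$ with an open subset of $\CC^r$, and the covering map with $\Phi$. The map $\phi(\gamma)=T\gamma T^{-1}$ sends $\Gamma$ onto a subgroup of index $\kappa^r$.
\end{lemma}

\begin{proof}
By analytic continuation, the developing map followed by $\Phi$ is the covering map. If two points have the same image in $\CC^r$, the resulting identification of their neighborhoods therefore commutes with the covering map. It is induced by an element of $\Gamma$ that is the identity on an open subset of $\CC^r$. So the two points coincide.

Choose Zariski open sets $U_1,U_2\subset U$ such that $f\colon U_1\to U_2$ is finite \'etale. Their preimages $\widetilde U_i$ are connected. By continuation along paths, $T$ maps $\widetilde U_1$ into $\widetilde U_2$ and lifts $f$. It is an injective map between connected coverings of $U_2$, so it is bijective. Hence $\phi(\Gamma)\subset\Gamma$, and $f$ is identified with $\widetilde U_2/\phi(\Gamma)\to\widetilde U_2/\Gamma$.
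\end{proof}

\begin{lemma}\label{L:solvable}
The group $\Gamma$ is virtually solvable.
\end{lemma}

\begin{proof}
By the Tits alternative, it suffices to show that $\Gamma$ is amenable. We argue as in \cite{Br}. Let $O\subset\widetilde U$ be a small ball around $0$. Choose a smooth real function $\chi$ supported in $O$ with $\chi(0)=1$, and a smooth probability measure $\beta$ supported in $\Phi(O)$. Let $\omega$ be a K\"ahler form in the class $H$, and put $\chi_n=\chi\circ T^{-n}$. The set $T^nO\setminus\widetilde U$ has measure zero. By a change of variables, Theorem~\ref{T:guedj} and \eqref{eq:growth},
\begin{align*}
\int_{\widetilde U}\chi_n^2\,\Phi^*\beta&=\int_O\chi^2\,\Phi^*f^{n*}\beta\sim c\,\kappa^{nr}\qquad(c>0),\\
\int_{\widetilde U}i\partial\chi_n\wedge\overline\partial\chi_n\wedge\Phi^*\omega^{r-1}&=\int_Oi\partial\chi\wedge\overline\partial\chi\wedge\Phi^*f^{n*}\omega^{r-1}=o(\kappa^{nr}).
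\end{align*}
Let $a_n(\gamma)$ be the mean of $\chi_n$ on $\gamma O$ with respect to $\Phi^*\beta$. Fix generators $\gamma_i$ of $\Gamma$, and a connected, relatively compact, smooth domain in $\widetilde U$ containing $O$ and the $\gamma_iO$. Its $\Gamma$-translates have bounded overlap. Summing the Poincar\'e inequality over them gives
\[
\sum_\gamma a_n(\gamma)^2\sim c\,\kappa^{nr},\qquad\sum_\gamma(a_n(\gamma\gamma_i)-a_n(\gamma))^2=o(\kappa^{nr}).
\]
So the regular representation of $\Gamma$ has almost invariant vectors, and $\Gamma$ is amenable.
\end{proof}

Let $G$ be the identity component of the Zariski closure of $\Gamma$. It is solvable and normalized by $T$. Put $\Gamma'=\Gamma\cap G$. Then $\phi(\Gamma')$ has index $\kappa^r$ in $\Gamma'$. The finite covering $U'=\widetilde U/\Gamma'$ of $U$ is algebraic. Let $X'$ be a smooth projective compactification of it. The map $T$ induces a lift of $f$ to $X'$, which satisfies \eqref{eq:conformal}.

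By Lemma~\ref{L:poles}(c), the affine coordinates are multivalued functions of moderate growth on $U'$. Consequently:
\begin{equation}\label{eq:rational}
\text{every $\Gamma'$-invariant polynomial tensor on $\CC^r$ is rational on $X'$.}
\end{equation}
By Lemma~\ref{L:poles}(d), applied to $H^1(\Gamma',\QQ)\subset H^1(U',\QQ)$, the eigenvalues of $\phi$ on the abelianization of $\Gamma'$ have absolute value $\kappa^{1/2}$ or $\kappa$.

\begin{lemma}\label{L:unipotent}
The group $G$ is unipotent and acts transitively on $\CC^r$.
\end{lemma}

\begin{proof}
By the Lie--Kolchin theorem, the linear parts of $G$ can be made triangular. Conjugation by $T$ permutes the diagonal characters, so each is fixed by some $\phi^m$. Since $\phi^m-1$ has finite cokernel on the abelianization of $\Gamma'$, each of them has finite order on $\Gamma'$. As $G$ is connected, they are trivial.

The $G$-invariant polynomials of bounded degree form a $T$-stable space. By \eqref{eq:rational} and Lemma~\ref{L:poles}(a), they are constant. For a unipotent group, every invariant rational function is a quotient of invariant polynomials. So $G$ has an open orbit, by Rosenlicht's theorem. Orbits of unipotent groups on affine varieties are closed, and transitivity follows.
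\end{proof}

\subsection{The torus torsor}

Let $\fn$ be the $\QQ$-span of $\log\Gamma'$, the Malcev Lie algebra of $\Gamma'$. Then $\phi$ acts on $\fn$, and $|\det\phi|=[\Gamma':\phi(\Gamma')]=\kappa^r$.

\begin{prop}\label{P:torsor}
There are an abelian variety $A=V/\Lambda$ of dimension $g$, Hermitian forms $\cH=(\cH_1,\dots,\cH_s)$ on $V$ with $s=r-g$, and polynomial coordinates $(u,w)\in V\times\CC^s$ on $\CC^r$, with the following properties.
\begin{enumerate}
\item[(a)] The group $\exp\fn$ consists of the maps
\[
(u,w)\mapsto\bigl(u+b,\ w+2\pi it-\pi\cH(u+b/2,b)\bigr)\qquad(b\in\QQ\Lambda,\ t\in\QQ^s).
\]
The map $\Gamma'\to V$ given by $b$ has image $\Lambda$, and its kernel is given by $t\in\ZZ^s$. Thus $Y=\CC^r/\Gamma'$ is a $\mathbb G_m^s$-torsor over $A$.
\item[(b)] The inclusion $U'\subset Y$ is a birational map of algebraic varieties.
\item[(c)] The map $T$ induces an endomorphism of $A$, whose eigenvalues $\pi_1,\dots,\pi_g$ on $V$ satisfy $\pi_i\overline\pi_i=\kappa$ and $\det T=\pm\kappa^s\prod\pi_i$.
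\item[(d)] Every preperiodic point of the endomorphism $\varphi$ of $Y$ induced by $T$ is \emph{special}, that is, of the form $(u,\,2\pi it-\frac\pi2\cH(u,u))$ with $u\in\QQ\Lambda$ and $t\in\QQ^s$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that an eigenvalue has weight $j$ if its absolute value is $\kappa^{j/2}$. The eigenvalues of $\phi$ on $\fn$ are products of those on its abelianization, so $\fn\otimes\CC=\bigoplus_{j\geq1}\fn_j$. Evaluation of vector fields at $0$ gives a map $\fn\otimes\CC\to\CC^r$. It is surjective by Lemma~\ref{L:unipotent}, and it intertwines $\phi$ and $T$. So $\CC^r=\bigoplus_{j\geq1}V_j$, with $\fn_j$ mapping onto $V_j$. Put $V=V_1$ and $g=\dim V$.

The linear parts of elements of $\fn$ raise weights. So if $\lambda$ is a linear form vanishing on all $V_j$ with $j\geq2$, then $d\lambda$ is $\Gamma'$-invariant. By \eqref{eq:rational} and Lemma~\ref{L:poles}(b), it is a closed logarithmic form on $X'$. Its class has weight $1$, so it has no residues by Lemma~\ref{L:poles}(d), and it is holomorphic. These forms and their conjugates give $2g$ independent classes of weight $1$ in $H^1(\Gamma',\CC)$. Hence
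\[
r=\sum_j\dim V_j\leq\tfrac12\dim\fn_1+\sum_{j\geq2}\dim\fn_j\leq\sum_j\tfrac j2\dim\fn_j=r,
\]
where the last equality is $|\det\phi|=\kappa^r$. We conclude that $\dim\fn_1=2g$, that $\fn_2\cong V_2$, and that $\fn_j=0$ for $j\geq3$.

The eigenvalues of weight $1$ are those on the rational space $H^1(\Gamma',\QQ)\cap H^1(X',\QQ)$. So $\fn_1$ and $\fn_2$ are defined over $\QQ$. For reasons of weight, $\fn_2$ acts by translations in $V_2$. Choose coordinates $u'$ on $V_2$ in which $\Gamma'\cap\exp\fn_2=\ZZ^s$. The quotient $\Gamma'/\ZZ^s$ is free abelian of rank $2g$. Its image in $V$ spans $V$ over $\RR$, because the real part of a nonzero holomorphic $1$-form has a nonzero period. So it maps isomorphically onto a lattice $\Lambda$. The torus $A=V/\Lambda$ is a quotient of the Albanese variety of $X'$, hence an abelian variety. Part (c) is now clear.

The real element of $\fn_1$ corresponding to $b\in V$ is a vector field $(u,u')\mapsto(b,C_bu)$. Write $-2iC_bu=\cH(u,b)+\mathcal S(u,b)$, with $\cH$ sesquilinear and $\mathcal S$ bilinear. The brackets $C_bb'-C_{b'}b$ lie in $\RR^s$, so the real part of $\cH+\mathcal S$ is symmetric. Replacing $(b,b')$ by $(ib,ib')$, we see that $\cH$ is Hermitian and $\mathcal S$ is symmetric. Now (a) holds with $w=2\pi iu'+\frac\pi2\mathcal S(u,u)$.

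For (b), note that $U'\to A$ extends to a morphism on $X'$. The torsor $Y$ is algebraic, with function field $\CC(A)(z_1,\dots,z_s)$. Here $z_i=e^{w_i}\theta_i(u)$, with $\theta_i$ a nonzero meromorphic function having the appropriate factor of automorphy. Since the $w_i$ have moderate growth, $dz_i/z_i$ is a rational form on $X'$. Each $f^*z_i$ is a monomial in the $z_j$ times an element of $\CC(A)$. By Lemma~\ref{L:poles}(b), the forms $dz_i/z_i$ are logarithmic, so the $z_i$ are rational on $X'$. Thus $U'\to Y$ is rational and injective, hence birational.

For (d), suppose that $T^cp=\gamma p$ with $p\in\CC^r$, $c\geq1$ and $\gamma\in\Gamma'$. This equation has only one solution $p$, since the linear part of $\gamma^{-1}T^c$ does not have the eigenvalue $1$. As $\phi^c-1$ is invertible on $\fn_1$ and $\fn_2$, we can solve $\phi^c(a)=\gamma a$ with $a\in\exp\fn$. Then $p=a(0)$. The orbit $(\exp\fn)(0)$ is stable under $T^{-1}$, and by (a) it consists of the points described in (d).
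\end{proof}

\section{Special values}\label{sec:values}

In this section we carry out Step 4 and prove Theorem~\ref{T:seq}.

\subsection{Complex multiplication}

\begin{prop}\label{P:CM}
The abelian variety $A$ has complex multiplication, and its reflex field is contained in $K$.
\end{prop}

\begin{proof}
Let $m=[\Gamma:\Gamma']$. The $m$-th power of a constant volume form on $\CC^r$ is $\Gamma$-invariant. So it is a rational pluricanonical form $\omega$ on $X_\CC$, with $f^*\omega=\delta\omega$ for $\delta=(\det T)^m$. By Lemma~\ref{L:poles}(a), any two $m$-canonical eigenforms are proportional. Hence $\omega$ can be taken to be defined over $K_1$, and $\delta\in K_1$.

Let $\nu$ be typical. By Proposition~\ref{P:fg}, the residue field of $(F,\nu)$ has transcendence degree $r$, so it is finitely generated. Lift a separating transcendence basis to $t_1,\dots,t_r\in F$. Then $F/K(t_1,\dots,t_r)$ is unramified at $\nu$, so the derivations $\partial/\partial t_i$ preserve the valuation ring. Since $\sigma t_i\equiv t_i^\ell\pmod\ell$, the Jacobian matrix of $\sigma$ is divisible by $\ell$. As $\sigma$ preserves $\nu$, we get $|\delta|_\nu\leq\kappa^{-mr}$.

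It follows that $|\det T|\leq\kappa^{-r}$ at every place of $\Qbar$ above $\fl$. By Proposition~\ref{P:torsor}(c), this says that $\prod|\pi_i|\leq\kappa^{-g}$. But $\pi_i$ and $\overline\pi_i$ are algebraic integers with product $\kappa$. So at every place above $\fl$,
\[
|\pi_i|=\kappa^{-1},\qquad|\overline\pi_i|=1.
\]
The eigenvalues of $T$ on $\Lambda\otimes\CC$ thus fall into two disjoint sets $\{\pi_i\}$ and $\{\overline\pi_i\}$, each stable under $\Gal(\Qbar/K)$. So the two projectors of the Hodge decomposition lie in $K[T]$. The Mumford--Tate group of $A$ is therefore contained in the commutative algebraic group $\QQ[T]^\times$, which means that $A$ has complex multiplication. The kernel of $\Lambda\otimes\CC\to V$ is defined over $K$.
\end{proof}

\subsection{Torsion points}

Choose $n\geq2$ that clears the denominators of the components $t$ of the elements of $\Gamma'$. Then $(u,w)\mapsto(nu,n^2w)$ defines an endomorphism $[n]$ of $Y$. Its preperiodic points are the special points. It extends to a polarized endomorphism of the $(\PP^1)^s$-bundle that compactifies $Y$. Its canonical measure is the invariant measure on the compact manifold
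\[
Y_c=\{(u,w)\colon\operatorname{Re}w=-\tfrac\pi2\cH(u,u)\}/\Gamma'.
\]

By Proposition~\ref{P:CM}, $A$ is defined over $\Qbar$. Each line bundle defining $Y$ has a symmetric power, so $Y$, its base point $(0,0)$ and $[n]$ are defined over $\Qbar$ as well. Hence the special points are algebraic. They are Zariski dense and $\varphi$ preserves them, so $\varphi$ is defined over $\Qbar$.

The inclusion $F\subset\bL$ gives points $\mathbf x_k\in X(L_k)$ for most $k$, with $x(\mathbf x_k)=\alpha_k$. Any given proper subvariety contains no $K_1$-conjugate of $\mathbf x_k$, for most $k$. We have $f(\mathbf x_k)=\sigma^h(\mathbf x_k)$, and $f$ is defined over $K_1$. So $\mathbf x_k$ is periodic, and its orbit consists of conjugates of $\mathbf x_k$.

The map $Y\dashrightarrow X$ given by Proposition~\ref{P:torsor}(b) is finite over a dense open set, and intertwines $\varphi$ and $f$. So for most $k$, the point $\mathbf x_k$ lifts to a preperiodic point $p_k$ of $\varphi$. By Proposition~\ref{P:torsor}(d), $p_k$ is special. The $p_k$ are Zariski dense and have algebraic images, so $Y\dashrightarrow X$ is defined over $\Qbar$.

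Evaluation at the $p_k$ now gives inclusions $F\subset\Qbar(Y)\subset\bE$. Fix a number field $K_2\supset K_1$ over which all of the above is defined, and write
\[
F'=K_2(Y)=K_2(A)(z_1,\dots,z_s),
\]
where the torus $\mathbb G_m^s$ acts by scaling the $z_i$.

\subsection{Decomposition into theta functions}

The next argument follows Cassels's decomposition of a cyclotomic integer in powers of a root of unity \cite{Ca}.

\begin{lemma}\label{L:cassels}
The function $x$ is a Laurent polynomial in $z_1,\dots,z_s$ over $K_2(A)$, with at most $B^2$ terms. Each term has absolute value at most $B$ in the limit at every infinite place.
\end{lemma}

\begin{proof}
Let $q$ be a large prime and let $\zeta\in\mu_q^s$. We first show that
\begin{equation}\label{eq:translate}
h_B(\zeta^*x)=0.
\end{equation}
For each $n$ we have $\zeta^*\sigma^{hn}y=\varphi^{n*}\zeta_n^*y$ for some $\zeta_n\in\mu_q^s$. The finitely many elements $\zeta_n^*y_i$ satisfy fixed polynomial equations over $K[y]$. Their images under $\varphi^{n*}$ satisfy the same equations over $K[\sigma^{hn}y]$, so they have bounded height. Now \eqref{eq:translate} follows from Proposition~\ref{P:invariance}.

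Write $x=\sum_\chi x^{(\chi)}$, where $\chi$ runs over $\{0,\dots,q-1\}^s$ and $x^{(\chi)}\in z^\chi K_2(A)(z_1^q,\dots,z_s^q)$. Then
\begin{equation}\label{eq:fourier}
x^{(\chi)}=q^{-s}\sum_\zeta\zeta^{-\chi}\,\zeta^*x.
\end{equation}
Let $t$ be the number of nonzero components. We apply the product formula to each of them.

By \eqref{eq:translate} and \eqref{eq:fourier}, the finite places not above $q$ contribute at most $o(1)$ along $\cU$. For a Gauss norm $\eta$ above $q$, the reductions of the $z^\chi$ are linearly independent over the residue field of $K_2(A)(z_1^q,\dots,z_s^q)$. So $|x^{(\chi)}|_\eta\leq|x|_\eta\leq1$. By Lemma~\ref{L:gauss}, $|x^{(\chi)}|_v\leq1$ holds in the limit for each $v\mid q$. On the exceptional embeddings, \eqref{eq:fourier} bounds $\log|x^{(\chi)}|_v$ by $s\log q+\sum_\zeta\log^+|\zeta^*x|_v$. So these places also contribute at most $o(1)$.

At an infinite place, Parseval's identity gives $\sum_\chi|x^{(\chi)}|^2\leq\max_\zeta|\zeta^*x|^2$. Average the $t$ product formulas, and use the inequality of arithmetic and geometric means together with \eqref{eq:translate}. We obtain $0\leq\log B-\frac12\log t$, that is, $t\leq B^2$.

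The translates $\zeta^*x$ therefore span a space of dimension at most $B^2$. So the total number of their polar divisors on the generic fiber $\mathbb G_m^s$ is bounded independently of $q$. But a prime divisor of $\mathbb G_m^s$ has at least $q$ translates under $\mu_q^s$ when $q$ is large. Hence $x$ is a Laurent polynomial. For large $q$, its terms are the nonzero $x^{(\chi)}$. The last assertion follows from \eqref{eq:translate} and \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:seq}]
By Lemma~\ref{L:cassels} we can write
\[
x=\sum_me^{m\cdot w}\vartheta_m(u),
\]
with at most $B^2$ indices $m\in\ZZ^s$ and with $\vartheta_m$ meromorphic on $V$. By Proposition~\ref{P:torsor}(a), $\vartheta_m$ satisfies the functional equation of a theta function with Hermitian form $m\cdot\cH$. On $Y_c$, the $m$-th term has absolute value $|\vartheta_m^*(u)|$.

By Yuan's theorem \cite[Theorem 3.7]{Yu}, the Galois orbits of a generic sequence of preperiodic points of a polarized endomorphism are equidistributed for the canonical measure. So the $K_2$-conjugates of $p_k$, which lie in $Y_c$, become equidistributed there. The same holds for each conjugate of $Y$ over $\QQ$. By Lemma~\ref{L:cassels}, $|\vartheta_m^*|\leq B$ wherever it is defined. Hence $\vartheta_m$ is holomorphic.

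At the special point given by $u\in\QQ\Lambda$ and $t\in\QQ^s$, the $m$-th term has the value $e^{2\pi i\,m\cdot t}\vartheta_m^*(u)$. The term is defined over $K_2$ and the point is algebraic, so $\vartheta_m$ is arithmetic. By Proposition~\ref{P:CM}, $A$ and the $\vartheta_m$ form a theta system over $K$. Evaluating at $p_k$ gives
\[
\alpha_k=\sum_me^{2\pi i\,m\cdot t_k}\,\vartheta_m^*(u_k)\qquad\text{for most }k.
\]

Finally, $x$ is now known to be regular on $Y$. By equidistribution, $|x|\leq\limsup_i\house{\alpha_i}$ on all of $Y_c$, and likewise for each conjugate of $(Y,x)$. These compact sets contain all the conjugates of $p_k$. So $\house{\alpha_k}\leq\limsup_i\house{\alpha_i}$ for most $k$.
\end{proof}

\end{document}
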